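\documentclass[11pt,fleqn,a4paper]{amsart}
\usepackage{a4wide}

\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\IC}{\mathrm{IC}}
\newcommand{\ch}{\mathop{\rm ch}\nolimits}
\newcommand{\tr}{\mathop{\rm tr}}
\newcommand{\wt}[1]{\widetilde{#1}}
\newcommand{\lra}{\longrightarrow}

\newtheorem{propo}{Proposition}
\newtheorem*{propstar}{Proposition}
\newtheorem*{question}{Question}

\begin{document}

\keywords{Complex space, sphere, homology manifold, signature,
       quotient singularity.}
\subjclass[2020]{32S50, 32S60, 32Q55}

\title{Singular complex structures on spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a sphere of dimension $4k>0$ is not homeomorphic to any
complex space, however singular. If only quotient singularities are
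allowed, we exclude all spheres of positive dimension except $S^2$ and
$S^6$, as Borel and Serre did for complex manifolds.
\end{abstract}
\maketitle

Very few spheres are complex manifolds. Hopf, who raised the question,
ruled out $S^4$ and $S^8$ \cite{ho}, Wu all $S^{4k}$ \cite{wu}, and
Borel and Serre every sphere other than $S^2$ and $S^6$ \cite{bs}. A
complex structure on $S^6$ has recently been constructed \cite{ac,en}.
The obstructions all come from the tangent bundle, so they do not
decide whether a sphere can be a complex space with singularities. In
complex dimension two nothing new happens, because a normal surface is
smooth wherever it is a topological manifold \cite{mu}. In higher
dimension there are many normal singularities which are topological
manifolds \cite{br}, and there are projective varieties which are
topological manifolds without any differentiable structure \cite{ku}.

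We settle the singular form of Hopf's problem in all dimensions
divisible by four, and for orbifolds in all dimensions. The following
is contained in Propositions \ref{congr} and \ref{orb}.

\begin{propstar}
Let $X$ be a complex space which is homeomorphic to $S^{2n}$, $n\geq1$.
Then $n$ is odd.\\
If $X$ has only quotient singularities, then $n=1$ or $n=3$.
\end{propstar}
\noindent In the first statement the singularities need not be
isolated or normal. We do not settle the case of odd $n\geq5$ with
arbitrary singularities.

The first statement comes from the congruence
\begin{equation}\label{main}
\sigma(X)\equiv(1-n)\,e(X) \pmod 4
\end{equation}
between signature and Euler number. We prove it for every compact
complex space of dimension $n$ which is a rational homology manifold.
For complex manifolds it is a classical consequence of the properties
of Hirzebruch's $\chi_y$-genus. Congruences of this kind for singular
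algebraic varieties were studied by Maxim and Yokura \cite{my}. For
algebraic rational homology manifolds the signature can be computed
from smooth varieties mapping to $X$. This is part of a conjecture of
Brasselet, Sch\"urmann and Yokura \cite{bsy}, proved by Fern\'andez de
Bobadilla and Pallar\'es in the projective case \cite{fp}, and by them
and Saito for compact algebraic varieties \cite{fps}.

A complex structure on a sphere of dimension greater than two is
neither projective nor K\"ahler, so these results do not apply. We
follow the plan of \cite{fp}, which is to show that the perverse
cohomology sheaves of a hyperresolution form exact complexes. The
proof given there uses hyperplane sections. We replace it by a local
argument, in which only the fibres over single points of $X$ have to
be projective.

For odd $n$ a sphere satisfies (\ref{main}), and the second statement
needs a different proof. By a theorem of Lange the singularities are
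products of $E_8$-singularities. We compute their contribution to the
Riemann--Roch formula and find that the divisibility used by Borel and
Serre survives modulo $8$.

The first section recalls the smooth case. In the second we express
both sides of (\ref{main}) in terms of direct images, and in the third
we prove the exactness just mentioned. The congruence and some
consequences follow in the fourth section. The fifth treats quotient
singularities. We end with a remark on the case left open.

\section{Euler number and signature}

All complex spaces are reduced and Hausdorff, and cohomology has
rational coefficients. A complex space $X$ of pure dimension $n$ is a
\emph{rational homology manifold} if for every $x\in X$ the local
cohomology $H^*(X,X\setminus\{x\})$ is that of $\R^{2n}$. Such a space
is locally irreducible, and its intersection complex $\IC_X$ is
$\Q_X[n]$. If $X$ is compact, it satisfies Poincar\'e duality, and the
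complex orientation defines the signature $\sigma(X)$. We put
$\sigma(X)=0$ for odd $n$. We write $e$ for topological Euler numbers
and $\chi$ for holomorphic Euler characteristics.

Let $Y$ be a compact complex manifold of dimension $d$, and consider
\[
h(y)=\sum_p\chi(Y,\Omega^p)\,y^p\in\Z[y]\;.
\]
One has $h(-1)=e(Y)$ and $h(1)=\sigma(Y)$. By the index theorem this
holds without a K\"ahler assumption \cite[Appendix One, \S25]{hi}.
Serre duality gives $h(y)=(-y)^dh(1/y)$, and on differentiating we get
$2h'(-1)=-d\,e(Y)$. The Taylor expansion at $-1$ has integer
coefficients, so $h(1)\equiv h(-1)+2h'(-1)$ modulo $4$. This gives the
known result.

\begin{propo}\label{smooth}
A compact complex manifold $Y$ of dimension $d$ satisfies
$\sigma(Y)\equiv(1-d)\,e(Y)\pmod4$.
\end{propo}

\section{Direct images}

Let $X$ be a compact complex space and $a\colon Y\to X$ a projective
morphism from a connected manifold of dimension $d$, with relatively
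ample class $\eta$. We put
\[
M^k(Y)={}^p\mathcal H^k(Ra_*\Q_Y)\;.
\]
We use the following results of Saito, which are proved in the
analytic category; see \cite[\S\S5.1--5.4]{sa}, in particular
Th\'eor\`eme 5.3.1.

\begin{itemize}
\item[(a)] The polarisable Hodge modules of weight $k$ on $X$ form a
semisimple abelian category, with an exact faithful functor to
perverse sheaves. Each of them is a direct sum of modules with strict
support in irreducible closed subspaces $Z$. The perverse sheaf of
such a summand is $\IC_Z(V)$, where $V$ is a polarisable variation of
Hodge structure of weight $k-\dim Z$ on a Zariski open subset of $Z$.
\item[(b)] The sheaf $M^k(Y)$ is a polarisable Hodge module of weight
$k$, and $Ra_*\Q_Y\cong\bigoplus_kM^k(Y)[-k]$.
\item[(c)] The maps $\eta^i\colon M^{d-i}(Y)\to M^{d+i}(Y)(i)$ are
isomorphisms. For $k\leq d$ let $P^k\subset M^k(Y)$ be the kernel of
$\eta^{d-k+1}$. On its summand $\IC_Z(V)$ with strict support $Z$ the
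pairing defined by Poincar\'e duality and $\eta^{d-k}$ comes from a
polarisation of $V$, up to a sign depending only on $d$, $k$ and
$\dim Z$.
\end{itemize}
The Hodge filtration in (b) is induced by that of the de Rham complex
of $Y$, which is preserved by pull-back of forms. So for a holomorphic
map $Y'\to Y$ between two such manifolds over $X$ the maps
$M^k(Y)\to M^k(Y')$ are morphisms of Hodge modules.

We attach two numbers to a polarisable Hodge module $M$ of weight $k$.
The first is $e(M)=\sum(-1)^i\dim H^i(X,M)$. The second, $\sigma(M)$,
is the numerical form of the cobordism class used in \cite{fp,fps}.
It is zero for odd $k$. Let $k$ be even and $M=\IC_Z(V)$, with
$z=\dim Z$ and $w=k-z$. Choose a polarisation $Q$ of $V$, normalised by
$i^{p-q}Q(v,\bar v)>0$ for $v\neq0$ of type $(p,q)$. Cup product and
$Q$ define a nondegenerate symmetric form on $H^0(X,M)=IH^z(Z,V)$. We
let $\sigma(M)$ be its signature, multiplied by
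\begin{equation}\label{sign}
(-1)^{wz+w(w-1)/2}\;.
\end{equation}
The real polarisations form a convex set, so $\sigma(M)$ does not
depend on $Q$. We extend the definition additively to all $M$. A Tate
twist does not change the polarisations, but it changes the sign
(\ref{sign}). Therefore $\sigma(M(-1))=-\sigma(M)$.

\begin{propo}\label{direct}
With these definitions
\[
\sigma(Y)=\sum_k\sigma(M^k(Y))\;,\qquad
(1-d)\,e(Y)=\sum_k(-1)^k(1-k)\,e(M^k(Y))\;.
\]
\end{propo}

\begin{proof}
Write $M^k=M^k(Y)$. By (b) we have $e(Y)=\sum(-1)^ke(M^k)$, and by (c)
we have $e(M^{d-i})=e(M^{d+i})$. So $\sum(-1)^k(k-d)\,e(M^k)=0$, and
the second formula follows.

The sum of all $M^k$ is the sum of the strings
$P^k,P^k(-1),\dots,P^k(k-d)$. Along a string $\sigma$ alternates in
sign. If $d$ is odd, the strings with even $k$ have even length, so
both sides of the first formula vanish. If $d$ is even, the right hand
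side is $\sum_{r\geq0}\sigma(P^{d-2r})$.

To compute the left hand side we use the perverse filtration on
$H^d(Y)$. Its graded pieces are the $H^{-i}(X,M^{d+i})$. By Verdier
duality the step of the filtration given by $i<0$ is isotropic, and
its orthogonal complement is the step given by $i\leq0$. Hence
$\sigma(Y)$ is the signature of the induced form on $H^0(X,M^d)$. The
decomposition $M^d=\bigoplus\eta^rP^{d-2r}$ is orthogonal, and so is
the decomposition by strict support. By (c), a summand $\IC_Z(V)$ of
$P^{d-2r}$ contributes the signature of the form defined by a
polarisation, multiplied by a sign which depends only on $d$, $r$ and
$z$.

We read off this sign from the projection $Z\times F\to Z$, with $Z$
and $F$ projective manifolds. There $V$ is the primitive part of
$H^w(F)$, polarised by
$Q(\alpha,\beta)=(-1)^{w(w-1)/2}\int_F\alpha\beta\eta^{2r}$. For
$b,c\in H^z(Z)$ we have
\[
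\int_{Z\times F}(b\,\alpha\,\eta^r)(c\,\beta\,\eta^r)
 =(-1)^{wz+w(w-1)/2}\,Q(\alpha,\beta)\int_Zbc\;.
\]
So the sign is (\ref{sign}), and $\sigma(Y)=\sum_r\sigma(P^{d-2r})$.
\end{proof}

\section{Hyperresolutions}

We need a purity statement for fibres. It is well known for algebraic
varieties, and the usual proof only requires the fibre to be
projective.

\begin{propo}\label{pure}
Let $F$ be a fibre of a projective morphism from a complex manifold
$Y$, not necessarily compact, to a complex space. The image of
$H^k(Y,Y\setminus F)\to H^k(F)$ is a Hodge substructure, which is pure
of weight $k$.
\end{propo}

\begin{proof}
Components of $Y$ contained in $F$ are projective manifolds and can be
discarded. Near $F$ choose a projective modification
$\pi\colon\wt Y\to Y$, which is an isomorphism outside $F$, such that
$\wt Y$ is smooth and $E=\pi^{-1}(F)$ is a divisor with simple normal
crossings. After shrinking $Y$ we have $H^k(Y)=H^k(F)$ and
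$H^k(\wt Y)=H^k(E)$. The map $\pi$ is a proper map of degree one
between manifolds, so $H^k(F)\to H^k(E)$ is an injective morphism of
mixed Hodge structures. The image in question is the kernel of
restriction to $Y\setminus F=\wt Y\setminus E$. It is therefore the
intersection of $H^k(F)$ with the corresponding subspace of $H^k(E)$,
and it suffices to treat $E$.

The group $H^k(\wt Y,\wt Y\setminus E;\C)$ is the $(k-1)$st
hypercohomology group of $\Omega^\bullet(\log E)/\Omega^\bullet$. The
graded pieces of the weight filtration on this complex are the shifted
de Rham complexes of the $r$-fold intersections $E^{(r)}$, $r\geq1$,
which are projective manifolds. As in \cite[3.2]{d2} we get a mixed
Hodge structure, built from subquotients of the
$H^{k-1-r}(E^{(r)})(-r)$. Its weights are at least $k$. The map to
$H^k(E)$ is the connecting homomorphism followed by restriction of
forms, so it preserves the Hodge filtration. It also preserves the
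weight filtration, because the weights of $H^k(E)$ are at most $k$. So
it is a morphism of mixed Hodge structures, and its image is pure of
weight $k$.
\end{proof}

Every compact complex space $X$ has a \emph{hyperresolution}. This is a
finite semi-simplicial space $Y_\bullet$ over $X$, consisting of
compact manifolds with projective morphisms $a_p\colon Y_p\to X$, such
that $\Q_X$ is quasi-isomorphic to the total complex of the
$Ra_{p*}\Q$. The components of $Y_p$ may have different dimensions. The
construction in \cite[Exp.~I]{gnpp} uses only fibre products and
resolution of singularities by projective morphisms; for complex
spaces see also \cite{gn}.

Put $K_p=Ra_{p*}\Q$. The alternating sums of the face maps give a
complex
\begin{equation}\label{aug}
0\lra\Q_X\lra K_0\lra K_1\lra\cdots
\end{equation}
of objects of the derived category of $X$. They also give for each $k$
a complex $M^k(Y_\bullet)$ of polarisable Hodge modules of weight $k$.
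Let $H^{p,k}$ be its $p$th cohomology. For projective $X$ the next
result is due to Fern\'andez de Bobadilla and Pallar\'es \cite{fp}.

\begin{propo}\label{exact}
Let the compact complex space $X$ be a rational homology manifold of
complex dimension $n$. Then $H^{0,n}=\Q_X[n]$, and all other $H^{p,k}$
vanish.
\end{propo}

\begin{proof}
We may assume that $X$ is connected, hence irreducible. For $x\in X$
the fibres $F_p=a_p^{-1}(x)$ form a semi-simplicial projective
variety. By proper base change it has the cohomology of a point. So
there is a spectral sequence
\begin{equation}\label{ss}
E_1^{p,k}=H^k(F_p)\;\Longrightarrow\;H^{p+k}(\{x\})\;,
\end{equation}
and it is a spectral sequence of mixed Hodge structures
\cite[8.3.5]{d3}. If every $E_2^{p,k}$ is pure of weight $k$, then it
degenerates at $E_2$. In that case the complexes
\begin{equation}\label{stalk}
0\lra H^k(\{x\})\lra H^k(F_0)\lra H^k(F_1)\lra\cdots
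\end{equation}
are exact.

This applies on a dense Zariski open set $U$, over which $X$ and all
$a_p$ are smooth. There $M^k(Y_p)=R^{k-n}a_{p*}\Q[n]$. Hence the only
summand of the $H^{p,k}$ with strict support $X$ is
$\IC_X=\Q_X[n]\subset H^{0,n}$, and over $U$ it is generated by the
augmentation.

Suppose that there are other summands, and let $Z$ be maximal among
their supports. Remove from $X$ the remaining supports and a proper
analytic subset of $Z$. Then we may assume that $Z$ is smooth, and that
all these summands are shifted local systems on $Z$.

We now simplify (\ref{aug}). In any additive category the following
cancellation is possible. If a differential
$A\oplus A'\to B\oplus B'$ of a complex has matrix
$\left(\begin{smallmatrix}\alpha&\beta\\ \gamma&\delta\end{smallmatrix}\right)$
with $\alpha$ invertible, then we get a homotopy equivalent complex by
deleting $A$ and $B$ and replacing this differential by
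$\delta-\gamma\alpha^{-1}\beta$.

By semisimplicity we can write
$M^k(Y_p)=B^k_p\oplus H^{p,k}\oplus A^k_p$, where the differential
maps $A^k_p$ isomorphically onto $B^k_{p+1}$ and vanishes on the other
two summands. Choose splittings $K_p\cong\bigoplus M^k(Y_p)[-k]$. The
component
\[
\textstyle\bigoplus_kA^k_p[-k]\lra\bigoplus_kB^k_{p+1}[-k]
\]
of the differential induces an isomorphism on perverse cohomology, so
it is invertible. We cancel these components for $p=0,1,\dots$ in
turn. The correction terms $\gamma\alpha^{-1}\beta$ vanish on perverse
cohomology. This leaves a complex
\[
0\lra\Q_X\lra\Q_X\oplus T_0\lra T_1\lra T_2\lra\cdots\;,
\]
in which the $T_p$ are sums of shifted local systems on $Z$, not all
zero, and the maps $T_p\to T_{p+1}$ vanish on cohomology sheaves. The
component $\Q_X\to\Q_X$ is invertible over $U$, hence everywhere, and
we cancel it too. Thus (\ref{aug}) is homotopy equivalent to
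$T_\bullet$.

Let $i\colon Z\to X$ be the inclusion and $x\in Z$. Consider the
natural transformation of additive functors
\begin{equation}\label{nat}
\mathcal H^k(i^!K)_x\lra\mathcal H^k(K)_x\;.
\end{equation}
The functor on the right turns (\ref{aug}) into (\ref{stalk}). So the
$p$th cohomology of (\ref{stalk}) is $\mathcal H^k(T_p)_x$, and for
some $k$ this complex is not exact. Moreover, (\ref{nat}) is an
isomorphism for objects supported on $Z$, so it induces a
quasi-isomorphism when applied to (\ref{aug}). Every cohomology class
of (\ref{stalk}) is therefore represented by a cocycle in the image
$I^k_p\subset H^k(F_p)$ of the map (\ref{nat}) for $K=K_p$.

Take a Whitney stratification adapted to $Z$ and the $K_p$. We choose
$x$ in an open stratum of $Z$, together with a normal slice to $Z$ at
$x$. By Sard's theorem we can do this in such a way that the inverse
images $Y_p'\subset Y_p$ of the slice are manifolds. By local
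triviality along the stratum, (\ref{nat}) is then the map
$H^k(Y_p',Y_p'\setminus F_p)\to H^k(F_p)$. By Proposition \ref{pure}
its image $I^k_p$ is a pure Hodge substructure of weight $k$. The same
holds for the subspace of cocycles in $I^k_p$. So $E_2^{p,k}$ in
(\ref{ss}) is pure of weight $k$ for $k>0$, and for $k=0$ this is
automatic. Hence (\ref{stalk}) is exact for all $k$, a contradiction.
\end{proof}

\section{Even dimension}

Let $X$ be as in Proposition \ref{exact}. Let $Y$ run through the
connected components of the $Y_p$, and put $\varepsilon(Y)=(-1)^p$. In
the Grothendieck group of polarisable Hodge modules of weight $k$ the
sum $\sum\varepsilon(Y)[M^k(Y)]$ equals $[\Q_X[n]]$ for $k=n$, and it
vanishes for $k\neq n$. For $\Q_X[n]$ we have $w=0$, so
$\sigma(\Q_X[n])=\sigma(X)$, while $e(\Q_X[n])=(-1)^ne(X)$. Proposition
\ref{direct} now gives
\[
\sigma(X)=\sum_Y\varepsilon(Y)\,\sigma(Y)\;,\qquad
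(1-n)\,e(X)=\sum_Y\varepsilon(Y)(1-\dim Y)\,e(Y)\;.
\]
By Proposition \ref{smooth} the two sums agree term by term modulo $4$.

\begin{propo}\label{congr}
Let $X$ be a compact complex space of dimension $n$, which is a
rational homology manifold. Then $\sigma(X)\equiv(1-n)\,e(X)\pmod4$.
In particular, if $n\geq1$ and $X$ has the rational cohomology of
$S^{2n}$, then $n$ is odd.
\end{propo}
Indeed, in the last case $\sigma(X)=0$ and $e(X)=2$.

\subsection{Examples}
Let $k\geq1$. The connected sum $\C\P^{2k}\#\,\C\P^{2k}$ has $e=4k$
and, depending on the orientation, $\sigma=\pm2$. The quaternionic
projective space $\mathbb H\P^{4k+1}$ has $e=4k+2$ and $\sigma=0$. None
of these manifolds is homeomorphic to a complex space.

More generally, let two closed oriented topological manifolds of
dimension $4k$ carry structures of complex spaces inducing their
orientations. Then their connected sum carries no such structure,
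because the signatures add up, whereas the Euler number is two less
than the sum.

\section{Quotient singularities}

In this section $X$ is a compact complex space of dimension $n\geq2$
with quotient singularities. We assume that $X$ is a topological
manifold with the rational cohomology of $S^{2n}$. We give it the
canonical orbifold structure, whose local groups contain no complex
reflections \cite{pr}. Integrals are orbifold integrals, and Chern
classes are rational.

\subsection{The local groups}
Lange has shown the following \cite{la}. If $\Gamma\subset O(N)$ is
finite and $\R^N/\Gamma$ is a topological manifold, then $\Gamma$ is
the product of a group generated by rotations (elements with fixed
space of codimension two) and of a number of binary icosahedral groups
acting freely on three-spheres. The factors act in pairwise orthogonal
subspaces.

A unitary rotation is a complex reflection, so in our case the first
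factor is trivial. Each other factor acts on the orthogonal complement
of its fixed space, which is a complex plane, and being perfect it
acts with determinant one. So the local charts of $X$ are
\[
(\C^2/G)^k\times\C^{n-2k}\;,
\]
with $G\subset SU(2)$ the binary icosahedral group, of order $120$. For
$n\geq3$ these spaces really are topological manifolds, by the double
suspension theorem; see \cite{la}.

We call the fixed spaces of the $k$ factors the \emph{branches} at the
point. Let $S_j$ be the compact orbifold of points of $X$ together with
$j$ ordered distinct branches through them. Its charts are the
intersections of these branches, with the action of the whole local
group. It has dimension $n-2j$ and generic isotropy group $G^j$. The
natural map $\iota_j\colon S_j\to X$ is an immersion of orbifolds, with
normal bundle $N_1\oplus\dots\oplus N_j$.

The structure group of $N_a$ reduces to the normaliser $\C^*\cdot G$ of
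$G$ in $GL_2(\C)$. So both Chern roots of $N_a$ are equal to
$m_a=\frac12c_1(N_a)$, and the same is true for the Chern classes of
the eigenbundles of a non-central element of $G$. The Chern classes of
$X$ vanish on $S_j$ for $j\geq1$, because $X$ has no cohomology in
intermediate degrees. The total Chern class and the Todd class of
$S_j$ are therefore
\begin{equation}\label{classes}
\prod_{a=1}^j\frac1{(1+m_a)^2}\qquad\text{and}\qquad
\prod_{a=1}^j\Big(\frac{1-\exp(-m_a)}{m_a}\Big)^2\;.
\end{equation}
We put
\[
c=\int_Xc_n(X)\;,\qquad I=\int_{S_1}m_1^{n-2}\;.
\]
The local groups are perfect, so $L=\det N_1$ is a line bundle on the
underlying space of $S_1$. Its top self-intersection number there is
the integer $J=120\cdot2^{n-2}I$.

\subsection{Multiple points}
For power series $f_1,\dots,f_j\in m^2\Q[[m]]$ we write
\[
\langle f_1,\dots,f_j\rangle=\int_{S_j}\prod_{a=1}^j\frac{f_a(m_a)}{m_a^2}\;.
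\]
The fibre product of $\iota_j$ and $\iota_1$ consists of $S_{j+1}$,
along which the intersection is transverse, and of $j$ copies of $S_j$,
along which it is clean with excess bundles $N_1,\dots,N_j$. The Euler
class of $N_a$ is $m_a^2$. On $X$ the product of two classes of
positive degree vanishes. Applied to classes pushed forward by
$\iota_j$ and $\iota_1$, the excess intersection formula therefore
gives, as in Herbert's multiple point formula \cite{he},
\[
0=\langle f_1,\dots,f_j,f\rangle
  +\sum_{a=1}^j\langle f_1,\dots,f_af,\dots,f_j\rangle\;.
\]
Let $[m^n]$ denote the coefficient of $m^n$. By induction we find
\begin{equation}\label{mult}
\langle f_1,\dots,f_j\rangle=(-1)^{j-1}(j-1)!\;I\,[m^n]\,f_1\cdots f_j\;.
\end{equation}

\subsection{The Euler number}
By Satake's Gauss--Bonnet theorem \cite{sat}, the top Chern number of an
orbifold is its Euler number, counted with the inverse orders of the
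local groups as weights. A point of $X$ with $k$ branches has total
weight $j!\binom kj/120^k$ in $S_j$, and $\sum_j\binom kj119^j=120^k$.
So $e(X)$ is the sum of the top Chern numbers of $S_0=X,S_1,S_2,\dots$
with coefficients $119^j/j!$. With (\ref{classes}) and (\ref{mult})
this becomes
\begin{equation}\label{euler}
e(X)=c+I\,[m^n]\log\Big(1+\frac{119\,m^2}{(1+m)^2}\Big)\;.
\end{equation}

\subsection{Riemann--Roch}
Kawasaki's theorem \cite{ka} expresses the holomorphic Euler
characteristic of an orbifold bundle as a sum of integrals, one for
each type of element $g$ of the local groups. One integrates, over the
fixed locus of $g$, the integrand of the holomorphic Lefschetz formula.
In our case an element with exactly $j$ nontrivial components fixes the
intersection of $j$ branches. So we sum the integrands over all
$(g_1,\dots,g_j)\in(G\setminus\{1\})^j$, integrate over $S_j$, and
divide by $j!$.

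Put $s=\exp(-m)$ and $\Delta_g=\det(1-sg)=1-s\tr g+s^2$. The Molien
series of $G$ is
\[
P=\frac1{120}\sum_{g\in G}\frac1{\Delta_g}
 =\frac{1+s^{30}}{(1-s^{12})(1-s^{20})}\;.
\]
We need the following two series in $m^2\Q[[m]]$:
\begin{align*}
\Phi&=\sum_{g\neq1}\frac{(1-s)^2}{\Delta_g}=120(1-s)^2P-1\;,\\
\Psi&=\sum_{g\neq1}\frac{(\tr g-2)\,s\,(1-s)^2}{\Delta_g}
    =(1+\Phi)\Big(1-2s+s^2-\frac1P\Big)\;.
\end{align*}
The last equality follows from $s\tr g=1+s^2-\Delta_g$.

We first apply the theorem to $\Omega^1-n\mathcal O$. The identity
element contributes $\int_X\ch_n(\Omega^1)=-c/(n-1)!$. On $S_j$ the
equivariant Chern character is $\sum_a(\tr g_a-2)\exp(-m_a)$. By
(\ref{classes}) and (\ref{mult}) we get
\begin{align}
\chi(X,\Omega^1)-n\chi(X,\mathcal O)
 &=-\frac c{(n-1)!}+\sum_{j\geq1}\frac j{j!}\,
     \langle\Psi,\Phi,\dots,\Phi\rangle\notag\\
 &=-\frac c{(n-1)!}+I\,[m^n]\Big(1-2s+s^2-\frac1P\Big)\;,\label{rrx}
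\end{align}
where the $j$th bracket has $j$ entries.

Next we apply it to $L^{-r}$ on the effective orbifold belonging to
$S_1$. Passing to this orbifold multiplies integrals by $120$. The
result is
\begin{equation}\label{rrs}
\chi(S_1,L^{-r})=\sum_{j\geq1}\frac{120}{(j-1)!}\,
   \langle s^{2r}(1-s)^2,\Phi,\dots,\Phi\rangle
 =I\,[m^n]\,\frac{s^{2r}}P\;.
\end{equation}

Consider $B=s^2(1+s^{20})(1+s^{12}+s^{24}+s^{36})$. Multiplying out
shows that
\[
(1+s^2-s^{12}-s^{20}-s^{30}+s^{60})\,P=1+B\;.
\]
By (\ref{rrs}) the number $I\,[m^n](B/P)$ is an integer. We subtract it
from (\ref{rrx}) and conclude that
\[
A=-\frac c{(n-1)!}+I\,[m^n]\,(s^{12}+s^{20}+s^{30}-s^{60}-2s)
\]
is an integer. As $[m^n]\log(1+lm)=-(n-1)!\,[m^n]s^l$, we can rewrite
this as
\begin{equation}\label{virt}
-(n-1)!\,A=c+I\,[m^n]\log\frac{(1+12m)(1+20m)(1+30m)}{(1+60m)(1+m)^2}\;.
\end{equation}

\subsection{Divisibility}
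We eliminate $c$ from (\ref{euler}) and (\ref{virt}), using
\[
\big((1+m)^2+119m^2\big)(1+60m)=(1+12m)(1+20m)(1+30m)-960m^2\;.
\]
With $u=2m$ and $D=(1+6u)(1+10u)(1+15u)$ we obtain
\[
e(X)+(n-1)!\,A=\frac J{30}\,[u^n]\log\Big(1-\frac{240\,u^2}D\Big)
 =-J\sum_{j\geq1}\frac{240^j}{30j}\,[u^n]\,\frac{u^{2j}}{D^j}\;.
\]
The series $1/D$ has integer coefficients, and the $2$-adic valuation
of $240^j/(30j)$ is $4j-1-v_2(j)\geq3$. So the integer on the left is
divisible by $8$. For $n\geq5$ so is $(n-1)!$, which contradicts
$e(X)=2$. The cases $n=2$ and $n=4$ are excluded by Proposition
\ref{congr}. We have proved the following.

\begin{propo}\label{orb}
Let $X$ be a compact complex space of dimension $n\geq1$ with quotient
singularities. If $X$ is a topological manifold with the rational
cohomology of $S^{2n}$, then $n=1$ or $n=3$.
\end{propo}

\section{Discussion}

Both values in Proposition \ref{orb} occur, the second by
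\cite{ac,en}. So a sphere is the underlying space of a complex orbifold
only if it is already a complex manifold. For arbitrary singularities
Proposition \ref{congr} leaves one series of cases.

\begin{question}
Is $S^{4k+2}$ homeomorphic to a complex space for some $k\geq2$?
\end{question}

We do not expect the method of the fifth section to answer this. It
works because the correction to the formula for a smooth sphere is a
multiple of $8$, the Milnor number of $E_8$. For odd $n$ the
hypersurface $x_0^3+x_1^2+\dots+x_n^2=0$ is also a topological manifold
\cite{br}, and its Milnor number is $2$, just the Euler number of a
sphere. For $n=1$ this singularity does occur on a sphere, namely the
cuspidal cubic.

\end{document}
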